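\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title{A logarithmic form of Haemers' conjecture for the Laplacian spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cospectral, Laplacian matrix, random graph, $\Z[x]$-module, resolvent}
\subjclass[2020]{05C50, 05C80, 15B36, 60B20}

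\begin{document}
\begin{abstract}
We prove that $2^{(1-o(1))N(N-1)/2}$ graphs on $N$ vertices are determined by their Laplacian spectrum. The exponent is optimal, whereas the lower bounds in the literature are exponential in $N$. More precisely, with high probability a dense random graph on $n$ vertices can be turned into a graph determined by its Laplacian spectrum by adding $o(n)$ vertices. The added vertices make a single characteristic polynomial encode several others. These determine the $\Z[x]$-module associated to the graph together with its inner product, and hence the graph.
\end{abstract}
\maketitle

\section{Introduction}
Non-isomorphic graphs can have the same eigenvalues, but this is expected to be rare. Haemers' conjecture \cite{vDH,Ha} states that almost all graphs are determined by the spectrum of their adjacency matrix. The same question is studied for the Laplacian matrix \cite{vDH,KK}. Both versions are open.

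The known lower bounds are far from the total number $2^{(1-o(1))N(N-1)/2}$ of graphs on $N$ vertices. For the adjacency matrix, Koval and Kwan \cite{KK} found $e^{cN}$ graphs that are determined by their spectrum. For the Laplacian, an exponential bound goes back to the work of Hammer and Kelmans \cite{HK} on threshold graphs. Koval and Kwan pose the problem of proving a superexponential bound for the Laplacian, which they describe as ``not obviously easier or harder than for the adjacency spectrum'' \cite[\S1.1]{KK}.

Much more is known when a second spectrum is supplied. Wang and Xu \cite{WX} gave arithmetic conditions under which a graph is determined by its adjacency spectrum together with that of its complement. Lvov and Van Werde \cite{LVW} expressed such conditions through the $\Z[x]$-module defined by the matrix and predicted how often they hold. Recently, Xiang \cite{Xi} proved that these two spectra determine almost every graph. This line of work rests on the fact that the two spectra force a \emph{rational} orthogonal similarity, whose denominators can then be studied. A single spectrum does not provide one.

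The present paper brings the module-theoretic method to bear on a single spectrum. It gives the correct leading term in the exponent for the Laplacian.

\subsection{Main results}
All graphs are simple. We write $L_H$ for the Laplacian of $H$, and call two graphs \emph{cospectral} if their Laplacians have the same eigenvalues. A graph is \emph{determined by its Laplacian spectrum} if it is isomorphic to every graph that is cospectral with it.

\begin{theorem}\label{thm:count}
The number of unlabelled graphs on $N$ vertices that are determined by their Laplacian spectrum is $2^{(1-o(1))N(N-1)/2}$.
\end{theorem}

This follows from a statement about random graphs of any fixed density.

\begin{theorem}\label{thm:main}
Fix $\pi,\delta\in(0,1)$, and let $N=N(n)$ satisfy $(1+\delta)n\le N\le 2n$. With probability tending to one, $G(n,\pi)$ is an induced subgraph of a graph on $N$ vertices that is determined by its Laplacian spectrum.
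\end{theorem}

Indeed, a graph on $N$ vertices contains at most $N^n$ labelled graphs on $n$ vertices as induced subgraphs. So Theorem \ref{thm:count} follows by taking $\pi=1/2$ and $n=\lfloor N/(1+\delta)\rfloor$, and letting $\delta\to0$.

\subsection{Three-step approach}
We attach a small auxiliary structure to the random graph. It has three tasks.
\begin{enumerate}
\item \emph{Few generators.} Suppose that $b_1,\dots,b_r$ generate $\Z^n$ as a module over $\Z[L]$. Then the functions $b_i^\T(x-L)^{-1}b_j$ determine the graph. We show that adding $o(n)$ vertices makes a bounded number of generators sufficient.
\item \emph{Two polynomials from one.} Attaching a small graph along one vector gives a characteristic polynomial proportional to $f-\sigma g$. Here $g/f$ is the function that we want, and $\sigma$ depends only on the small graph. We construct a random $\sigma$, realized on $O(\varepsilon n)$ vertices, such that $f-\sigma g$ usually determines both $f$ and $g$. There is room for this because a graph has only $O(n^2)$ bits, while a determinant of order $\varepsilon n$ can have many more than $n$ bits.
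\item \emph{Forcing.} The previous step only compares graphs that carry the same attachment. We add further vertices so that every cospectral graph has to contain it.
\end{enumerate}

Several ingredients come from earlier work. The first step uses the rigidity principle of \cite{WX} in the module language of \cite{LVW}. We lower coranks by adding vertices, as in Costello, Tao and Vu \cite{CTV}. We handle large primes by bounding how many of them matter, as in Nguyen and Wood \cite{NW} and Xiang \cite{Xi}. The expression $f-\sigma g$ is the coalescence formula used by Schwenk \cite{Sch}, and Hadamard matrices were used to produce very large inverse entries by Alon and Vu \cite{AV}. We realize signed graphs through lifts, as in \cite{BL}. The third step uses a classical positivity argument from the moment problem \cite{KN}. The plan of first confining the cospectral graphs to a family, and then decoding within that family, also appears in \cite{KK}.

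\subsection{On the scope of the results}
Our graphs are numerous but atypical. We do not show that a positive proportion of all graphs is determined by the Laplacian spectrum, and we do not settle the conjectures of \cite{LVW}. We also do not prove the analogue of Theorem \ref{thm:count} for the adjacency matrix, since the third step uses the behavior of the Laplacian under complements and joins.

\subsection{Outline}
Section \ref{sec:back} gives background. Sections \ref{sec:gen}, \ref{sec:sep} and \ref{sec:read} carry out the three steps, and Section \ref{sec:read} can be read independently of the other two. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Background and notation}\label{sec:back}
The parameters $n$ and $m$ are always sufficiently large, and logarithms have base $2$. The letter $C$ denotes absolute constants, which may change between occurrences. We identify a set of vertices with its indicator vector, and write $e_v$ for a coordinate vector and $\one$ for the all-ones vector.

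A \emph{signed graph} is a symmetric matrix with zero diagonal and entries in $\{0,\pm1\}$. Deleting a leaf together with its neighbor changes neither the absolute value of the determinant nor the entries of the inverse between the other vertices. We call this the \emph{leaf rule}. The \emph{corona} $\widehat Y$ of a signed graph $Y$ is obtained by attaching a leaf to each vertex. It has determinant $\pm1$, and the block of $(y-\widehat Y)^{-1}$ on the original vertices is $(y-y^{-1}-Y)^{-1}$.

\subsection{Modules and points}
A \emph{point} $\lambda$ is either a complex number or the class of $x$ in a finite field $\F_q=\Z[x]/\mathfrak m$. In the second case it is \emph{finite of norm $q$}. At most $q$ points have norm $q$.

Let $B$ be a symmetric integer matrix of order $n$. Write $\kappa(B)$ for the largest corank of $B-\lambda$ over all points $\lambda$. Adding or changing $t$ rows and the corresponding columns changes $\kappa(B)$ by at most $2t$.

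A \emph{module} is a primitive sublattice $\Lambda\subseteq\Z^n$ with $B\Lambda\subseteq\Lambda$, on which $x$ acts as $B$. The word \emph{generate} always refers to this $\Z[x]$-structure. Let $\cK_\lambda(\Lambda)$ be the space of additive maps $u$ from $\Lambda$ to the field of $\lambda$ that satisfy $u(Bv)=\lambda u(v)$. Thus $\cK_\lambda(\Z^n)=\ker(B-\lambda)$, and primitivity gives $\dim\cK_\lambda(\Lambda)\le\kappa(B)$.

\begin{definition}
A list of vectors in $\Lambda$ has \emph{defect at most $\kappa_0$ in $\Lambda$} if, at every point $\lambda$, the elements of $\cK_\lambda(\Lambda)$ that vanish on the list form a space of dimension at most $\kappa_0$.
\end{definition}

Every nonzero finitely generated $\Z[x]$-module has a quotient $\Z[x]/\mathfrak m$. Hence a list generates $\Lambda$ if and only if it has defect $0$.

\begin{lemma}\label{lem:iso}
Let $B,B'$ be symmetric integer matrices of order $n$, and let $b_i,b_i'\in\Z^n$ satisfy $b_i^\T B^kb_j=b_i'^\T B'^kb_j'$ for all $i,j,k$. Then there is an isometry $U$ from the lattice generated by the $b_i$ into $\Z^n$ with $Ub_i=b_i'$ and $UB=B'U$. If the vectors $B^kb_i$ with $k<k_0$ span $\Q^n$, then the hypothesis is only needed for $k<2k_0$.
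\end{lemma}
\begin{proof}
The families $(B^kb_i)$ and $(B'^kb_i')$ have the same Gram matrix, so $UB^kb_i=B'^kb_i'$ defines an isometry. In the second case, this formula for $k<k_0$ defines an orthogonal matrix with $U^\T B'U=B$, which gives the hypothesis for all $k$.
\end{proof}

\subsection{Random generators}
There are infinitely many points, but only polynomially many matter at a time.

\begin{lemma}\label{lem:few}
Let $P(x)$ be a matrix with $O(n)$ rows and columns. Suppose that its entries are integer polynomials of degree at most one with coefficients $e^{O(n\log n)}$, and that some $j\times j$ minor is monic. If $P(\lambda)$ has rank at least $j$ at all complex points, then it has rank at least $j$ at all but $n^4$ finite points.
\end{lemma}
\begin{proof}
Let $f$ be the monic minor. For each root of $f$, choose a $j\times j$ minor that does not vanish there. Some combination $g$ of these minors, with integer coefficients $O(n)$, is coprime to $f$. The ring $\Z[x]/(f,g)$ has order $|\operatorname{Res}(f,g)|\le e^{O(n^3\log n)}$, so it has at most $n^4$ maximal ideals.
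\end{proof}

Put $\rho_*(\lambda)=\max(q^{-1/2},n^{-1/10})$, where $q$ is the norm of $\lambda$ and $q=\infty$ for complex points. For every set of at most $2n^4$ points,
\begin{equation}\label{eq:sum}
\sum_\lambda\rho_*(\lambda)^i\le\sum_{q\ge2}q^{1-i/2}+2n^{4-i/10},
\end{equation}
and this decays exponentially for large $i$. A random set $b\in\Lambda$ is \emph{$(\rho,\kappa_0)$-spread in $\Lambda$} if every subspace $\cK\subseteq\cK_\lambda(\Lambda)$ vanishes on $b$ with probability at most $\rho(\lambda)^{\dim\cK-\kappa_0}$.

\begin{lemma}\label{lem:randgen}
Let $B$ have order and entries $O(n)$, with $\kappa(B)\le\kappa=O(n)$. Let $\Lambda$ be a module with a basis of sets, and let $b$ be $(\rho,\kappa_0)$-spread in $\Lambda$. Then $2j$ independent copies of $b$ have defect at most $\kappa_0$ with probability at least $0.99$. Here one can take $j=O(\kappa+\log n)$ if $\rho=1/2$, and $j=O_\kappa(1)$ if $\rho=\rho_*$.
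\end{lemma}
\begin{proof}
Fix a point. As long as the space vanishing on the previous copies has dimension above $\kappa_0$, the next copy shrinks it with probability at least $1-\rho$. So $j$ copies fail at this point with probability at most $\binom j\kappa\rho^{j-\kappa}$. Use the first $j$ copies for the complex eigenvalues. If they succeed, apply Lemma \ref{lem:few} to $[x-B,b_1,\dots,b_j]$, written in the basis of $\Lambda$. At most $n^4$ points remain, and we use the other $j$ copies for those. A union bound, with \eqref{eq:sum} if $\rho=\rho_*$, concludes the proof.
\end{proof}

\begin{lemma}\label{lem:typical}
With probability tending to one, $\Z^n$ is generated by $O(n^{2/3})$ sets under the Laplacian of $G(n,\pi)$.
\end{lemma}
The proof is given in Appendix \ref{app}.

\section{Extensions with a bounded number of generators}\label{sec:gen}
We need two settings. In setting (S), the matrix $B$ is a signed graph with $\det B=\pm1$. In setting (L), it is the Laplacian of a graph.

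\subsection{The basic step}
\begin{definition}
Let $\ell$ be odd and let $X_1,\dots,X_5$ be disjoint sets of vertices. Let $X_6$ be empty in (S), and let it consist of all other vertices in (L). A \emph{step} adds six vertices, called \emph{hubs}, and joins the $i$th hub to $X_i$. It also attaches a pendant path to each hub. Three paths have $\ell$ vertices. The other three have $\ell+2$ vertices in (S) and $\ell+1$ vertices in (L).
\end{definition}

In (S), the leaf rule shows that a step preserves $|\det B|$ and the entries of $B^{-1}$. In (L), a step raises every old degree by exactly one. Put $\lambda^+=\lambda$ in (S) and $\lambda^+=\lambda+1$ in (L).

\begin{lemma}\label{lem:step}
Let $k$ be the corank at $\lambda$ before a step. The corank at $\lambda^+$ after the step is at most $k+6$. It is at most $k-1$ if $X_1,\dots,X_5$ define independent functionals on $\ker(B-\lambda)$.
\end{lemma}
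\begin{proof}
Call a hub \emph{blocked} if $\lambda^+$ is an eigenvalue of the principal submatrix on its path. A kernel vector vanishes at a blocked hub, and the equation at that hub determines its values on the path. So blocked hubs and their paths can be deleted. Eliminating the path of any other hub only changes the diagonal entry of that hub.

What remains is $B-\lambda$, bordered by $a$ unblocked hubs. Suppose that their sets have rank $r$ on $\ker(B-\lambda)$. The values of kernel vectors at the hubs lie in a space of dimension $a-r$. The kernel vectors vanishing at the hubs form a space of dimension $k-r$. So the new corank is at most $k+a-2r$.

Under the hypothesis of the last claim we have $r\ge a-1$, and in (S) also $\lambda\ne0$. The three-term recurrence shows that the two kinds of paths have no common eigenvalue, apart from $0$ in (S). Hence $a\ge3$, and $k+a-2r\le k-1$.
\end{proof}

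\begin{lemma}\label{lem:LO}
Let $u_1,\dots,u_M$ be consecutive terms of a nonzero solution of $u_{i-1}+u_{i+1}=\pm(\lambda-a_i)u_i$, where $a_i\in\Z$. A uniformly random subset sum of these terms takes any given value with probability at most $1/2$ if $M\ge2$, and at most $\rho_*(\lambda)$ if $M\ge n^{1/4}$.
\end{lemma}
\begin{proof}
No two consecutive terms vanish. This gives the first bound. For complex $\lambda$ it also gives the bound $O(M^{-1/2})$, by the Erd\H os--Littlewood--Offord inequality \cite{Er}.

Let $\lambda$ have norm $q=p^d$. The element $\lambda^ju_i$ is an integer combination of $u_{i-j},\dots,u_{i+j}$. So for $d'\le d$, any $2d'$ consecutive terms span a space of dimension at least $d'$ over $\F_p$. If $d>\log n$, there are at least $\log n$ independent terms, and the probability is at most $1/n$.

Otherwise, the terms contain $k\ge n^{1/4}/(3\log n)$ disjoint bases of $\F_q$. Fourier inversion and H\"older's inequality bound the probability by
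\[
\Bigl(\frac1p\sum_{t=0}^{p-1}|\cos(\pi t/p)|^k\Bigr)^d\le\bigl(p^{-1}+k^{-1/2}\bigr)^d.
\]
This is at most $q^{-1/2}$ if $p\le\sqrt k/5$, and at most $6k^{-1/2}\le n^{-1/10}$ otherwise.
\end{proof}

\subsection{General extension result}
\begin{proposition}\label{prop:ext}
Fix $\kappa_0$. Let $B$ have order $n$ in either setting, and let $b_1,\dots,b_k$, with $k\le n$, be sets of defect at most $\kappa_0$ in $\Z^n$. There is a random sequence of steps, adding $O(k+n^{1/3})$ vertices, in which each of $X_1,\dots,X_5$ is one of the $b_i$ or a set of added vertices. The law of these sets depends only on $n$, $\kappa_0$ and the $b_i$. With probability at least $0.9$, the resulting matrix $B^+$ has the following properties.
\begin{enumerate}
\item[(a)] It holds that $\kappa(B^+)=O(1)$.
\item[(b)] Suppose that the $b_i$ generate a module $\Lambda\ni\one$ with a basis of sets. Then $\Lambda^+=\Lambda\oplus\Z^{\textnormal{added}}$ is a module generated by $O(1)$ sets.
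\end{enumerate}
The implied constants depend only on $\kappa_0$.
\end{proposition}
\begin{proof}
There are two rounds. The first has $\ell=11$ and $\rho=1/2$. The second has $\ell=10\lceil n^{1/4}\rceil+1$ and $\rho=\rho_*$. Each round starts with a list of $k'$ sets of defect at most $\kappa_0$, which in case (b) also generates the current module. The module stays invariant because it contains all sets $X_i$.

\emph{Preparation.} For each set on the list, perform a step with $X_1$ equal to that set and $X_2,\dots,X_5$ empty. Divide every path built in the current round into five nearly equal segments. A \emph{random set of type $i$} contains each vertex of each $i$th segment independently with probability $1/2$. We claim that, at all later times in the round, such a set is $(\rho,\kappa_0)$-spread in the full lattice, and in case (b) is $(\rho,0)$-spread in the current module.

Order the paths of the round by time of creation, and let $u\in\cK_\lambda$. Suppose that $u$ vanishes at the free ends of all paths from some step onwards. By backward induction on the steps, it then vanishes on those paths and their hubs. If this holds for all paths of the round, then $u$ restricts to an element of some $\cK_{\lambda'}$ for the matrix at the start of the round. The equations at the hubs show that it vanishes on the list. Such $u$ therefore form a space of dimension at most $\kappa_0$, or $0$ for the module.

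A subspace $\cK$ hence contains $\dim\cK-\kappa_0$ elements (or $\dim\cK$ elements, for the module) whose last nonzero free ends lie on different paths. Each of them vanishes on all later paths and satisfies the recurrence of Lemma \ref{lem:LO} on its own path. Exposing the random set one path at a time proves the claim. The argument also shows that all coranks are at most $\kappa_0+6k'$ after the preparation.

\emph{Reduction.} Next perform steps in which the $X_i$ are independent random sets of type $i$. Let $\kappa$ be the current largest corank, and $\mu$ the largest corank at a complex point. Take $j_0=O(\log n)$ in the first round and $j_0=O(1)$ in the second, both sufficiently large. The \emph{test points} are the complex points of corank at least $j_0$ and the finite points of corank above $\max(\mu,j_0)$. There are at most $2n^4$ of them by Lemma \ref{lem:few}.

At a test point, the five sets fail to be independent on the kernel with probability at most $5\rho^{j_0-4-\kappa_0}$. By a union bound and \eqref{eq:sum}, they are independent at all test points with probability at least $0.999$. Put $\Phi=\max(\kappa,\mu+7,j_0+13)$. Lemma \ref{lem:step} shows that the next value $\Phi'$ is at most $\max(\Phi-1,j_0+13)$ on this event, and at most $\Phi+6$ always. Conditionally on the past,
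\[
\E\,2^{\Phi'}\le0.6\cdot2^\Phi+2^{j_0+13}.
\]
After $O(k'+\log n)$ steps, Markov's inequality gives $\kappa\le j_0+22$ with probability at least $0.99$.

\emph{New list.} Apply Lemma \ref{lem:randgen} to random sets of type $1$, both in the full lattice and in the module. This gives a new list, with $O(\log n)$ sets after the first round and $O(1)$ sets after the second. The total failure probability is at most $0.06$. The numbers of steps and sets can be fixed in advance, so no choice depends on $B$.
\end{proof}

\begin{remark}\label{rem:split}
In setting (L), generating sets can be replaced by vertices. A \emph{split} along a set $X$ adds two vertices, joined to $X$ and to its complement respectively. Suppose that we split along sets in a module $\Lambda\ni\one$, including a generating list. Then the new vertices generate $\Lambda\oplus\Z^{\textnormal{added}}$. Indeed, an element of $\cK_\lambda$ that vanishes at the new vertices also vanishes on the list.
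\end{remark}

\section{Recovering two polynomials from one}\label{sec:sep}
For a signed graph $T$ with root $a$, put $E=1/(y-T)^{-1}_{aa}$. We first construct $2^{m^2/4}$ such functions, of degree $O(m)$, that already differ in their first $o(m)$ Taylor coefficients. They are used in Proposition \ref{prop:sep}.

\subsection{Building blocks}
\begin{lemma}\label{lem:circuit}
Fix $r$, and let $p\le2m^m$ and $c_1,\dots,c_r\le2^{O(m)}$ be positive integers. There is a signed graph $F$ of order at most $Cm$ and determinant $\pm1$, with a set $\xi$ and distinct vertices $z_1,\dots,z_r$, such that
\begin{equation}\label{eq:circuit}
\xi^\T F^{-1}\xi=2p\qquad\text{and}\qquad(F^{-1}\xi)_{z_j}=c_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $k$ be a power of two and $\mathsf H$ a Hadamard matrix of order $k$. Let $c<k^k$ have digits $d_0,\dots,d_{k-1}$ in base $k$, starting from the leading one. Consider the linear system
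\[
v=1,\qquad g_j=v+\sum_{i<j}g_i\quad(0\le j<\log k),\qquad x_0=0,
\]
\[
u=\mathsf H(x_0,\dots,x_{k-1})^\T,\qquad x_{i+1}=(\mathsf H^\T u)_i+d_i\quad(0\le i<k).
\]
Here $g_j=2^j$, and each $d_i$ is written as a sum of distinct $g_j$. All coefficients lie in $\{0,\pm1\}$. Eliminating $u$ gives a unitriangular system with $x_{i+1}=kx_i+d_i$. So the determinant is $\pm1$ and $x_k=c$.

Combine such systems for $p,c_1,\dots,c_r$, with a common variable $v$. We can take $k\le4m$ for $p$, and $k=o(m)$ for each $c_j$. Let $M$ be the coefficient matrix and put $F=\left(\begin{smallmatrix}0&M\\M^\T&0\end{smallmatrix}\right)$. Let $\xi$ consist of the equation $v=1$ and the variable with value $p$, and let $z_j$ be the variable with value $c_j$.
\end{proof}

A \emph{base} is a pair $(Y,P)$, where $Y$ is a signed graph with $\kappa(Y)\le C$, and $P$ is a matrix whose $r$ columns are sets that generate the full lattice.

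\begin{lemma}\label{lem:base}
For each fixed $r\ge C$, there are $\lceil2^{m^2/3}\rceil$ bases of a common order $m_1\le Cm$ such that the lists $(P^\T Y^kP)_{k\le Cm/r}$ are distinct.
\end{lemma}
\begin{proof}
Take any graph on $m$ vertices. Apply Proposition \ref{prop:ext} to its corona, using all singletons. This gives $Y$ and at most $r/2$ generators. Choose the other columns of $P$ uniformly at random, and put $k_0=\lceil2(m_1+1)/r\rceil$.

Suppose that $u\in\F_2^{m_1}$ is nonzero and orthogonal to the columns of $Y^kP$ for all $k<k_0$. The vectors $u,Yu,\dots,Y^{k_0-1}u$ must be independent. Otherwise they would span an invariant subspace orthogonal to the generators. So a given $u$ has this property with probability at most $2^{-k_0r/2}<2^{-m_1}$. We can therefore choose $P$ so that these columns span $\Q^{m_1}$.

By Lemma \ref{lem:iso}, the list $(P^\T Y^kP)_{k<2k_0}$ now determines $Y$ up to an integral orthogonal matrix, that is, a signed permutation. Each list thus arises from at most $2^{O(m\log m)}$ of the $2^{m(m-1)/2}$ initial graphs.
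\end{proof}

The \emph{comb} of length $\ell$ is the corona of the path on $\ell$ vertices. Its resolvent has the entry $\omega_\ell=\Psi^{\circ\ell}(0)$ at either end of the path, where
\begin{equation}\label{eq:comb}
\Psi(\omega)=\frac y{y^2-1-y\omega},\qquad\Psi(\omega)-\Psi(\omega')=\Psi(\omega)\Psi(\omega')(\omega-\omega').
\end{equation}
So $\omega_\ell\equiv\omega_\infty\bmod y^{2\ell}$ for some $\omega_\infty\in\Z[[y]]$. The entry between the two ends is $\omega_1\cdots\omega_\ell=(-y)^\ell(1+O(y))$.

Let $F$ have determinant $\pm1$ and satisfy \eqref{eq:circuit}, and choose lengths $\ell_1,\dots,\ell_r$. For a base $\beta=(Y,P)$, form a signed graph $B_\beta$ from $F$, the corona $\widehat Y$, and combs of these lengths. One end of the $j$th comb is joined to $z_j$, and the other end to the $j$th column of $P$. Add a root joined to $\xi$, and let $E_\beta$ be the resulting function. Define
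\[
W=P^\T(y-y^{-1}-Y)^{-1}P,\qquad\widetilde W=W(1-\omega_\infty W)^{-1},\qquad X_\beta=D\widetilde WD,
\]
where $D=\operatorname{diag}((-y)^{\ell_j})$. These matrices have entries in $y\Z[[y]]$.

\begin{lemma}\label{lem:E}
It holds that $E_\beta\in\Z[[y]]$ and $E_\beta(0)=2p$. If $X_\beta-X_{\beta'}=y^iZ+O(y^{i+1})$, then $E_\beta-E_{\beta'}=-y^ic^\T Zc+O(y^{i+1})$.
\end{lemma}
\begin{proof}
We have $E_\beta=y-\xi^\T(y-B_\beta)^{-1}\xi$, so the first claims follow from the leaf rule. Let $G$ be the resolvent of $F$ together with the combs. It has entries in $\Z[[y]]$. Taking a Schur complement gives
\[
E_\beta=y-\xi^\T G\xi-\tau^\T W(1-\Sigma W)^{-1}\tau.
\]
Here $\tau_j=t_j(G\xi)_{z_j}$ and $\Sigma_{ij}=\delta_{ij}\omega_{\ell_j}+t_it_jG_{z_iz_j}$, where $t_j=\omega_1\cdots\omega_{\ell_j}$. Thus $\tau=D\tilde\tau$ and $\Sigma=\omega_\infty+D\widetilde\Sigma D$, where $\tilde\tau$ and $\widetilde\Sigma$ have entries in $\Z[[y]]$ and $\tilde\tau(0)=-c$. The last term of the display equals $\tilde\tau^\T X_\beta(1-\widetilde\Sigma X_\beta)^{-1}\tilde\tau$. Hence
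\[
E_\beta-E_{\beta'}=-\tilde\tau^\T(1-X_\beta\widetilde\Sigma)^{-1}(X_\beta-X_{\beta'})(1-\widetilde\Sigma X_{\beta'})^{-1}\tilde\tau.\qedhere
\]
\end{proof}

\subsection{Many functions that differ early}
\begin{proposition}\label{prop:family}
Fix $\gamma\in(0,1/4)$. For large $m$, there are a prime $p\ge m^m$ and at least $2^{m^2/4}$ rooted signed graphs $T$, of order at most $Cm$ and with $\kappa(T)\le C$, such that the following holds. Their functions satisfy $E\in\Z[[y]]$ and $E(0)=2p$. For any two of them, $E-E'$ is $y^i$ times a unit of $\Z_p[[y]]$ for some $i<\gamma m$. The constant $C$ does not depend on $\gamma$.
\end{proposition}
\begin{proof}
Take the bases from Lemma \ref{lem:base}. We use lengths $1\le\ell_j\le\lceil m/r\rceil$. The matrices $X_\beta$ are then distinct modulo $y^{w_0}$ for some $w_0\le Cm/r$. Fix $r$ so that $w_0\le\gamma m$, and put $A=100r^5$.

\emph{Choice of the lengths.} A \emph{position} is a triple $(a,b,k)$ with $a\le b\le r$ and $k<w_0$. Given $\beta$, consider the bases that agree with $\beta$ on $\widetilde W_{ab}\bmod y^k$. List the values of their coefficients of $y^k$ in $\widetilde W_{ab}$ by decreasing frequency, with ties broken by size. The place of the value of $\beta$ in this list is its \emph{rank} at the position.

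Fixing a value of rank $\nu$ reduces the number of bases by a factor of at least $\nu$. So the logarithms of all ranks of $\beta$ sum to at most $r^2m^2$. Call a position \emph{heavy} if its rank exceeds $2^{Am}$. At most $r^2m/A$ positions are heavy. None of this depends on the lengths.

The \emph{level} of $(a,b,k)$ is $k+\ell_a+\ell_b$. Call a position \emph{masked} if another position of the same level is heavy. For independent uniform lengths, two different positions have the same level with probability at most $r/m$. So a given position is masked with probability at most $r^3/A$. The sum of the logarithms of the masked ranks hence has expectation at most $m^2/100$. Fix lengths for which this sum is at most $m^2/50$ for half of the bases.

For these bases, record the heavy positions and the ranks at the masked positions. The number of sequences of $O(m)$ positive integers with product at most $2^{m^2/50}$ is at most $2^{m^2/25}(\sum_\nu\nu^{-2})^{O(m)}$. So some class $\mathcal B$ of at least $2^{0.29m^2}$ bases has a common record.

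\emph{Choice of $c$.} For distinct $\beta,\beta'\in\mathcal B$, write $X_\beta-X_{\beta'}=y^iZ+O(y^{i+1})$ with $Z\ne0$ and $i<w_0$. Suppose that some position of level $i$ is heavy. Then all other positions of this level are masked. At those positions the two bases have the same earlier coefficients and the same rank, so they agree. Hence $Z$ has a single nonzero entry up to symmetry, and $c^\T Zc\ne0$ for every positive vector $c$.

If no position of level $i$ is heavy, then there are at most $2^{r^2Am}$ possibilities for $Z$, given $\beta$ and $i$. Choose the $c_j$ independently and uniformly from $\{1,\dots,2^{2r^2Am}\}$. A nonzero quadratic form vanishes at $c$ with probability at most $2^{1-2r^2Am}$. So we can fix $c$, and discard at most half of $\mathcal B$, so that $c^\T Zc\ne0$ for all remaining pairs.

The matrix $\widetilde W$ is analytic and bounded on $|y|\le m^{-3}$. Cauchy's estimate gives $|c^\T Zc|\le2^{O(m)}m^{3w_0}<m^m$. Choose a prime $p\in[m^m,2m^m]$, and take $F$ from Lemma \ref{lem:circuit}. Lemma \ref{lem:E} now gives all claims except the bound on $\kappa$.

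\emph{Coranks.} The vertices of $F$ have defect $0$ for $B_\beta$. Indeed, consider an eigenvector that vanishes on $F$. Its eigenvalue $\lambda$ is nonzero because $\det B_\beta=\pm1$. So it vanishes along the combs and is orthogonal to the columns of $P$. On $Y$ it is an eigenvector with eigenvalue $\lambda-\lambda^{-1}$, and therefore it is zero.

Apply Proposition \ref{prop:ext} with the vertices of $F$ as the list. The law of the extension does not depend on $\beta$, so one outcome gives $\kappa\le C$ for at least half of the remaining bases. The added vertices can be regarded as part of $F$. This preserves \eqref{eq:circuit} and the determinant, so Lemma \ref{lem:E} still applies.
\end{proof}

\begin{corollary}\label{cor:div}
Let $j\ge1$ and $w\ge j^2\gamma m$ be integers. If $\Delta\in\Z_p[[y]]$ and $p^j\nmid\Delta(0)$, then fewer than $j$ members of the family satisfy $\Delta\in(E,y^w)$.
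\end{corollary}
\begin{proof}
Suppose that $E_1,\dots,E_j$ do. We show by induction that $\Delta\in(E_1\cdots E_a,y^{w_a})$ for some $w-\binom a2\gamma m\le w_a\le w$. Write $\Delta\equiv hE_1\cdots E_a\bmod y^{w_a}$. Since $E_{a+1}(0)=2p$, the ring $\Z_p[[y]]/(E_{a+1})$ is a discrete valuation ring with uniformizer $y$. In it, each of $E_1,\dots,E_a$ has valuation below $\gamma m$. So $h$ has valuation at least $w_a-a\gamma m$, which completes the induction. As $w_j>0$, we get $p^j\mid\Delta(0)$, a contradiction.
\end{proof}

\subsection{The separation result}
Fix $\varepsilon\in(0,1)$ and put $m=\lceil\varepsilon n\rceil$. Choose members $T_1,T_2$ of the family and an integer $t\in\{1,\dots,m\}$, independently and uniformly. Take the disjoint union of $T_1$, $T_2$ and a comb of length $m$. Add a vertex joined to the root of $T_2$ and to the $t$th path vertex of the comb. We call this signed graph $T$ a \emph{separator}. It has order at most $Cm$, and $\kappa(T)\le C$.

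Let $\xi$ consist of the root of $T_1$ and the first path vertex of the comb. The added vertex contributes $1/(y-1/E_2)=E_2/(yE_2-1)$ to the recursion for the comb. So \eqref{eq:comb} gives
\begin{equation}\label{eq:sigma}
\sigma:=\xi^\T(y-T)^{-1}\xi=\frac1{E_1}+\omega_m+y^{2t}uE_2
\end{equation}
for a unit $u\in\Z[[y]]$.

\begin{proposition}\label{prop:sep}
Fix $\eta>0$, and let $\gamma$ be sufficiently small in terms of $\varepsilon$ and $\eta$. Let $\cC_0\subseteq\cC$ be finite sets with $|\cC_0|\le2^{n^2}$. For $K\in\cC$, let $f_K,g_K\in\frac14\Z[y]$ have degree at most $2n$ and coefficients at most $n^{10n}$ in absolute value. Then there are sets $\mathcal I\subseteq\cC_0$ and $\mathcal E\subseteq\cC$, depending on the separator, with
\[
\E|\mathcal I|\le\eta|\cC_0|\qquad\text{and}\qquad\E|\mathcal E|\le2^{-m^2/10}|\cC|,
\]
such that the following holds. If $K\in\cC_0\setminus\mathcal I$ and $K'\in\cC\setminus\mathcal E$ satisfy $f_K-\sigma g_K=f_{K'}-\sigma g_{K'}$, then $f_K=f_{K'}$ and $g_K=g_{K'}$.
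\end{proposition}
\begin{proof}
Put $j=\lceil20/\varepsilon\rceil+2$ and $w=\lceil j^2\gamma m\rceil$. Define elements of $\Z_p[[y]]$ by
\[
\Phi_1(K)=g_K,\qquad\Phi_2(K)=E_1(f_K-\omega_mg_K)-g_K.
\]
Note that $\Phi_a$ is independent of $E_a$, and that neither map depends on $t$.

For $K\in\cC_0$, let $N_{a,i}(K)$ count the members of $\cC_0$ that agree with $K$ on $\Phi_a\bmod y^i$. Call $i$ \emph{$a$-thick} for $K$ if $N_{a,i}(K)>2^{m^2/8}N_{a,i+w}(K)$. At most $8/\varepsilon^2$ such indices can be at mutual distance at least $w$. So they are covered by $8/\varepsilon^2$ intervals of length $w$.

Let $K\in\mathcal I$ if some $i$ is $1$-thick while $i+2t$ is $2$-thick. This holds for at most $128w/\varepsilon^4$ values of $t$. For small $\gamma$, it therefore has probability at most $\eta$.

Let $K'\in\mathcal E$ if there are $a\in\{1,2\}$, $i\le4n$ and $K\in\cC_0$ such that $i$ is not $a$-thick for $K$ and
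\[
\Phi_a(K)-\Phi_a(K')=y^i\Delta,\qquad p^j\nmid\Delta(0),\qquad\Delta\in(E_a).
\]
Fix $K'$, $a$ and $i$. All relevant $K$ lie in one residue class of $\Phi_a$ modulo $y^i$. Since $i$ is not thick for them, they occupy at most $2^{m^2/8}$ classes modulo $y^{i+w}$. By Corollary \ref{cor:div}, the probability that $K'\in\mathcal E$ is at most $2(4n+1)j\,2^{m^2/8-m^2/4}\le2^{-m^2/10}$.

Now suppose that $f_K-\sigma g_K=f_{K'}-\sigma g_{K'}$ and that $g=g_K-g_{K'}$ is nonzero. Let $i$ be its order at $y=0$. Multiplying by $E_1$ and using \eqref{eq:sigma} gives
\[
g\in(E_1)\qquad\text{and}\qquad\Phi_2(K)-\Phi_2(K')=y^{2t}uE_1E_2\,g.
\]
The two differences thus have orders $i$ and $i+2t\le4n$. Their lowest coefficients are not divisible by $p^j$, because $p^{j-2}>8n^{10n}$. If $K\notin\mathcal I$, then one of these orders is not thick, and so $K'\in\mathcal E$. Under the stated hypotheses we must hence have $g=0$, and then also $f_K=f_{K'}$.
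\end{proof}

\section{Reading resolvent entries from the Laplacian spectrum}\label{sec:read}
Write $G^H(x)=(x-L_H)^{-1}$. Call a subspace $V$ \emph{$k$-closed} if it is $L_H$-invariant, contains $\one$, has dimension at most $k$, and all eigenvalues of $L_H$ on $V^\perp$ exceed $4$. Throughout this section $|H|$, $k$ and $\ell$ are $\Theta(n)$. We put $z=\lceil\log n\rceil$ and assume that $\ell\ge C_0k$ for a large absolute constant $C_0$.

\subsection{One layer}
Let $V$ be $k$-closed, and let $w$ be a vertex with $e_w\in V$. Form $H_\ell$ by adding a path $u_1,\dots,u_\ell$ with $u_\ell$ joined to $w$. Join a clique $Z$ of size $z$ to all of $H_\ell$. Finally, add a vertex $v$ joined only to $u=u_1$. We call the resulting graph $\Gamma$ the \emph{layer} over $(H,w)$. Put $h=|H|+\ell$ and $N=h+z+1$.

Write $L_\Gamma=L_0+\beta\beta^\T$ with $\beta=e_u-e_v$, and put $G^0=(x-L_0)^{-1}$. The matrix $L_0$ has the eigenvalue $0$ twice and the eigenvalue $N-1$ with multiplicity $z$. It acts as $L_{H_\ell}+z$ on zero-sum vectors on $H_\ell$. So $G^0_{ab}(x)=G^{H_\ell}_{ab}(x-z)+c(x)$ for $a,b\in H_\ell$, where $c$ depends only on $h$ and $z$. Moreover,
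\begin{equation}\label{eq:rankone}
\det(x-L_\Gamma)=\Theta\det(x-L_0),\qquad G^\Gamma=G^0+\Theta^{-1}G^0\beta\beta^\T G^0,
\end{equation}
where $\Theta=1-\beta^\T G^0\beta=1-1/x-c(x)-G^{H_\ell}_{uu}(x-z)$. For $a,b\in H$, eliminating the path gives
\begin{equation}\label{eq:path}
G^{H_\ell}_{ab}=G^H_{ab}+\frac{\varsigma_\ell\,G^H_{aw}G^H_{bw}}{1-\varsigma_\ell G^H_{ww}}.
\end{equation}
Here $\varsigma_\ell$ depends only on $\ell$, and $\varsigma_\ell=\varsigma+O(x^{-\ell})$ at infinity with $\varsigma=(x-\sqrt{x^2-4x})/2$.

\begin{lemma}\label{lem:shape}
Every graph $\Gamma'$ cospectral with $\Gamma$ is a layer over some $(H',w')$, with the same $\ell$ and $z$.
\end{lemma}
\begin{proof}
The eigenvalues of $L_0$ other than $N-1$ are at most $|H|+z+4$. The projection of $\beta$ to the eigenspace of $N-1$ has squared norm $z/(h(N-1))$. By \eqref{eq:rankone}, the largest eigenvalue of $L_\Gamma$ is $N-1+\theta$ with
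\[
\theta=(1+O(1/n))\frac z{h(N-1)}.
\]
Let $\Omega$ be the complement of $\Gamma'$. Its eigenvalues are $0$, $1-\theta$, the value $1$ with multiplicity $z-1$, and others that are at least $\ell-5$. In particular, $\Omega$ is connected.

\emph{The leaves of $\Omega$.} The spectral measure at a vertex of degree $d$ has mean $d$ and variance $d$. So $d\le1+(d^2+d)/(\ell-5)$, which forces $d=1$ or $d\ge\ell/3$. In the second case, the measure has mass $O(1/n)$ on $[0,1]$ by Chebyshev's inequality. These masses sum to $z+1$ over all vertices. Hence there are $z-O(1)>z/2$ leaves.

Suppose that two leaves $a,a'$ have different neighbors $b,b'$. Then $e_a-e_{a'}+(e_b-e_{b'})/N$ has sum zero and Rayleigh quotient at most $1-1/N+1/N^2<1-\theta$, which is impossible. So all leaves have a common neighbor $v'$.

\emph{The clique.} Let $Z'$ be the union of the components of $\Omega-v'$ that are completely joined to $v'$, so that $t=|Z'|>z/2$. Let $R$ be the rest of $\Omega-v'$, and let $a$ count the non-neighbors of $v'$. A graph with a dominating vertex has no eigenvalue in $(0,1)$, so $a\ge1$. The zero-sum vector $\varphi=|R|\one_{Z'}-t\one_R$ has Rayleigh quotient $1-at/(|R|(N-1))$. Comparing with $1-\theta$ gives $at\le z$.

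Hence $v'$ has a unique non-neighbor $u'$, and $R$ is connected. The vertices of $Z'$ have degree at most $z$, so they are leaves. The graph $\Omega+u'v'$ has the eigenvalue $1$ with multiplicity $t$, and its eigenvector $\varphi$ has $\varphi(u')\ne\varphi(v')$. So $\Omega$ has this eigenvalue with multiplicity $t-1$, and $t=z$. Thus $\Gamma'$ consists of a graph on $R$, a clique of size $z$ joined to it, and a leaf $v'$ at $u'$. From now on, $R$ denotes this subgraph of $\Gamma'$.

\emph{The path.} The smallest positive eigenvalue $\mu$ of $\Gamma$ is at most $2$. Formula \eqref{eq:rankone} applies to both graphs and gives $\Theta(\mu)=0$ for both. With $s=z-\mu$, this says that $(s+L_{H_\ell})^{-1}_{uu}=(s+L_R)^{-1}_{u'u'}$.

By a Schur complement, the reciprocal of such an entry at a vertex of degree $d$ is $s+d-\rho$ with $0\le\rho\le d/s$. Since $s$ is large, equality of two such expressions, one with $d\le2$, forces equal degrees. So $u'$ has degree one, and the two terms $\rho$ are equal. These terms are the corresponding entries at the next vertices, for the principal submatrices with $u$ and $u'$ deleted. Repeating the argument shows that the next $\ell-1$ vertices have degree two.
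\end{proof}

The space $V^+=V\oplus\R^{\Gamma\setminus H}$ is $L_\Gamma$-invariant and has dimension at most $\ell+2k$. All eigenvalues on its orthogonal complement exceed $z+4$. By interlacing with the submatrix on the path, at most $2k$ eigenvalues on $V^+$ exceed $z+4$.

\begin{lemma}\label{lem:moment}
In Lemma \ref{lem:shape}, the graphs $H$ and $H'$ are cospectral and $G^H_{ww}=G^{H'}_{w'w'}$.
\end{lemma}
\begin{proof}
Let $\nu$ and $\nu'$ be the spectral measures at $v$ and $v'$. The paths agree, so \eqref{eq:rankone} shows that these measures have the same moments up to order $2\ell$. Let $q$ be the product of the factors $x-\lambda$ over the eigenvalues on $V^+$, where factors with $\lambda>z+4$ are squared. Then $\deg q\le\ell+4k\le2\ell$, and $q\ge0$ on the whole spectrum.

Since $\int q\,d\nu'=\int q\,d\nu=0$, both measures are supported on the roots of $q$. Their moments then force $\nu=\nu'$. As $G^\Gamma_{vv}=1/x+1/(x^2\Theta)$, the two graphs have the same $\Theta$. By \eqref{eq:rankone}, the graphs $H_\ell$ and $H'_\ell$ have the same characteristic polynomial and the same resolvent entry at $u$. Removing the path one vertex at a time gives the same for $L_H+e_we_w^\T$ at $w$, and hence for $L_H$.
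\end{proof}

\begin{lemma}\label{lem:joint}
Let $a\in H$ and $a'\in H'$, with $e_a\in V$ and $G^\Gamma_{aa}=G^{\Gamma'}_{a'a'}$. Then $G^H_{aa}=G^{H'}_{a'a'}$ and $G^H_{aw}=G^{H'}_{a'w'}$.
\end{lemma}
\begin{proof}
We first show that these four rational functions have degree $O(k)$. This is clear for $H$. Let $V'$ be the sum of $\R\one$, $\R^{Z'}$, and the cyclic subspaces of $e_{a'}$ and $e_{v'}$ under $L_{\Gamma'}$. This space is invariant. At most $\ell+2k$ of its eigenvalues are at most $z+4$, since that is true of the whole spectrum. The measures at $a'$ and $v'$ equal those at $a$ and $v$, so at most $4k+z+1$ of its eigenvalues are larger. Hence $\dim V'\le\ell+7k$.

The space $V'$ contains $e_{w'}$ and the coordinate vectors of all vertices outside $H'$. So $V'\cap\R^{H'}$ is $L_{H'}$-invariant, contains $e_{a'}$ and $e_{w'}$, and has dimension at most $7k$. This proves the degree bound.

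Put $\Delta_1=G^H_{aa}-G^{H'}_{a'a'}$ and $\Delta_2=(G^H_{aw})^2-(G^{H'}_{a'w'})^2$. We have $G^{H_\ell}_{au}=O(x^{-\ell})$, and likewise for $H'$. So \eqref{eq:rankone}, \eqref{eq:path} and Lemma \ref{lem:moment} give
\[
\Delta_1+(\Delta_2-\Delta_1G^H_{ww})\varsigma=O(x^{-\ell}).
\]
Multiply by the conjugate over $\Q(x)$. The product is a rational function of degree $O(k)$ that is $O(x^{1-\ell})$, so it is zero. Since $\varsigma\notin\Q(x)$, we get $\Delta_1=\Delta_2=0$. Finally, all entries of a Laplacian resolvent are nonpositive for $x<0$, which fixes the sign of $G^H_{aw}$.
\end{proof}

\subsection{Several layers}
\begin{proposition}\label{prop:read}
For every $J$ there is a constant $C_J$ with the following property. Let $V$ be $k$-closed, and let $w_1,\dots,w_J$ be distinct vertices of degree at least $3$ with $e_{w_j}\in V$. Let $|H|+C_Jk\le N=O(n)$. Then $H$ is an induced subgraph of a graph $\Gamma$ on $N$ vertices, obtained by taking layers at $w_1,\dots,w_J$ in turn, such that the following holds. Every graph cospectral with $\Gamma$ arises in the same way from some $(H',w_1',\dots,w_J')$, where $H'$ is cospectral with $H$ and
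\[
G^H_{w_iw_j}=G^{H'}_{w_i'w_j'}\qquad\text{for all }i,j.
\]
\end{proposition}
\begin{proof}
Put $H^0=H$ and $k_0=k$. Let $H^j$ be the layer over $(H^{j-1},w_j)$ with path length $\ell_j$. The space $V^+$ is $k_j$-closed in $H^j$ for $k_j=\ell_j+2k_{j-1}$. Take $\ell_j=C_0k_{j-1}$ for $j<J$, and choose $\ell_J\ge C_0k_{J-1}$ so that $\Gamma=H^J$ has order $N$.

Apply Lemmas \ref{lem:shape} and \ref{lem:moment} repeatedly to a cospectral graph. This gives graphs $H'^j$ and vertices $w_j'\in H'^{j-1}$. We show by induction on $j$ that $w'_j\in H'^0$. By Lemma \ref{lem:moment}, the degree of $w_j'$ in $H'^{j-1}$ is $d+(j-1)z$ with $3\le d<|H|$. Each vertex of $H'^{j-1}$ outside $H'^0$ has degree at most $2+(j-1)z$ or at least $|H|+\ell_1$. So $w_j'\in H'^0$.

We next show, by downward induction on $j$, that the entries $G_{w_aw_b}$ with $a,b>j$ agree for $H^j$ and $H'^j$. This is vacuous for $j=J$. Assume it for $j$. In $H^{j-1}$ and $H'^{j-1}$, the entries $G_{w_jw_j}$ agree by Lemma \ref{lem:moment}. For $a>j$, the entries $G_{w_aw_j}$ agree by Lemma \ref{lem:joint}. By \eqref{eq:rankone} and \eqref{eq:path}, these entries determine the difference $G^{H^j}_{w_aw_b}(x)-G^{H^{j-1}}_{w_aw_b}(x-z)$. So the remaining entries agree as well.
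\end{proof}

\section{Graphs determined by their Laplacian spectrum}\label{sec:main}
Fix $\eta>0$, let $\varepsilon$ be small in terms of $\delta$, and put $m=\lceil\varepsilon n\rceil$. Call a graph on $n$ labelled vertices \emph{good} if it satisfies the conclusion of Lemma \ref{lem:typical}. We condition on the number $M$ of edges of $G(n,\pi)$. With high probability, $M=(\pi+o(1))\binom n2$ and all but $o(1)$ of the graphs with $M$ edges are good. Fix such an $M$.

\subsection{The core and the link}
Given a good graph, apply Proposition \ref{prop:ext} and Remark \ref{rem:split}, and attach a leaf to each of the generating vertices. Let $s\ge4$ be a power of two that is at least four times the number of these leaves. We may take $s$ to be an absolute constant. Lengthen one leaf to a path, so that the order $n_1=n+O(n^{2/3})$ is divisible by $s$ and is the same for all good graphs. We call this graph the \emph{core}, with vertex set $R$ and Laplacian $L_R$. It satisfies $\kappa(L_R)\le C$, and the ends of the attached leaves and path generate $\Z^R$.

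Let $\Omega$ consist of these ends and their neighbors, so $|\Omega|\le s/2$. The differences $e_a-e_b$ with $a,b\in\Omega$ generate the lattice $\Z^R_0$ of zero-sum vectors. Indeed, the quotient of $\Z^R$ by what they generate is generated by one element that is killed by $L_R$. So it is a cyclic group, and the coordinate sum identifies it with $\Z$.

The \emph{link} $S$ is an independent set, arranged as an $s\times s$ grid. Its rows and columns are indexed by $\Z/(s/2)\times\{\pm\}$. Partition $R$ into equal classes $R_i$ for $i\in\Z/(s/2)$, with $\Omega\subseteq R_0$. Choose a half $X_{ij}$ of each $R_{i-j}$. Join the link vertex $((i,\alpha),(j,\alpha'))$ to $X_{ij}$ if $\alpha=\alpha'$, and to $R_{i-j}\setminus X_{ij}$ otherwise. We take $X_{ii}=X\cup\{a_i\}$ for a fixed set $X$ disjoint from $\Omega$, where the $a_i$ cover $\Omega$. Then:
\begin{enumerate}
\item[(L1)] Each link vertex has $n_1/s$ neighbors in $R$. The neighborhoods in each row of $S$ partition $R$, and so do those in each column.
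\item[(L2)] The lattice generated by these neighborhoods under $L_R$ contains $\Z^R_0$.
\end{enumerate}

Let $\cC_0$ be the set of graphs on $R\cup S$ obtained in this way, one for each good graph with $M$ edges. By (L1), their Laplacians all act in the same way on $R$ and on the rows and columns of $S$. Let $\cC$ be the set of all graphs on $R\cup S$ that have this action and whose number of edges is within $n^{7/4}$ of $M$. Every member of $\cC$ satisfies (L1), and
\begin{equation}\label{eq:sizes}
\cC_0\subseteq\cC,\qquad|\cC|\le2^{o(n^2)}|\cC_0|.
\end{equation}

\subsection{Attaching the separators}
Let $\chi$ and $\chi'$ range over the nonconstant rows of the Sylvester--Hadamard matrix of order $s$. The vectors $\chi\otimes\chi'$ form an orthogonal basis of the space $\mathcal D\subseteq\R^S$ of vectors with zero row and column sums.

Take one \emph{front vertex} for each pair $(\chi,\chi')$. For each set $\psi$ of one or two front vertices, take an independent separator $T_\psi$ and join its set $\xi$ completely to $\psi$. This gives a signed graph $T$ of order at most $Cm$.

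For $K\in\cC$, define a graph $H_0(K)\supseteq K$ as follows.
\begin{enumerate}
\item Replace each vertex of $T$ by a \emph{square}, that is, a $2\times2$ grid $\{\pm1\}^2$. For each edge of $T$ with sign $\tau$, join $(\alpha,\alpha')$ in one square to $(\tau\alpha,\alpha')$ in the other.
\item Join the link vertex $(i,j)$ to the vertex $(\chi_i,\chi'_j)$ in the square of each front vertex $(\chi,\chi')$.
\item Let $d=Cm$ bound the degrees in the squares. Add $d$ vertices, and join each square completely to as many of them as is needed to make its degrees equal to $d$.
\end{enumerate}

Let $\Lambda$ be the integer span of $R$, the $d$ added vertices, and the rows and columns of the link and of all squares. It is a module containing $\one$. Omitting one column from each grid gives a basis of $O(m)$ sets.

The space $\Lambda^\perp$ is the sum of $\R^R_0$, of $\mathcal D$, and of one line for each square, spanned by the checkerboard vector $(\alpha,\alpha')\mapsto\alpha\alpha'$. Let $Q_K$ be the restriction of $d-L_{H_0(K)}$ to $\Lambda^\perp$, and put $\phi_K=\det(y-Q_K)$. In the basis of normalized checkerboard vectors, the block of $Q_K$ on the squares is $T$. This block is coupled to the rest only through the front vertices, by a nonzero multiple of an isometry onto $\mathcal D$.

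\begin{lemma}\label{lem:decode}
The separators can be chosen so that all but $C\eta|\cC_0|$ members $K$ of $\cC_0$ have the following property. Every $K'\in\cC$ with $\phi_{K'}=\phi_K$ is obtained from $K$ by permuting $R$.
\end{lemma}
\begin{proof}
Fix $\psi$ and condition on the other separators. Let $Q_K^\psi$ be $Q_K$ with $T_\psi$ deleted. Put $f_K=\det(y-Q_K^\psi)$ and $g_K=f_K\,\psi^\T(y-Q_K^\psi)^{-1}\psi$. Then
\begin{equation}\label{eq:coal}
\phi_K=\det(y-T_\psi)(f_K-\sigma_\psi g_K),\qquad\psi^\T(y-Q_K)^{-1}\psi=\frac{g_K}{f_K-\sigma_\psi g_K}.
\end{equation}
The operator $Q_K^\psi$ has dimension at most $2n$ and norm $O(n)$. It is the restriction of an integer matrix to a rational invariant subspace, namely that of the same construction without $T_\psi$. Also, $2\psi$ is an integer vector. So Proposition \ref{prop:sep} applies.

Let $\mathcal I$ and $\mathcal E$ be the unions of the resulting sets over the boundedly many $\psi$. By Markov's inequality, we can fix separators with $|\mathcal I|\le C\eta|\cC_0|$ and $|\mathcal E|\le C2^{-m^2/10}|\cC|$.

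Suppose that $K\in\cC_0\setminus\mathcal I$ and $K'\in\cC\setminus\mathcal E$ satisfy $\phi_K=\phi_{K'}$. By \eqref{eq:coal} and polarization, the resolvents of $Q_K$ and $Q_{K'}$ have the same block on the front vertices. The separators are the same for both. So taking Schur complements twice shows that the following operator on $\mathcal D$ is the same for $K$ and $K'$:
\[
Q_{\mathcal D}+A^\T(y-d+s+L_R)^{-1}A.
\]
Here $Q_{\mathcal D}$ is the block of $Q_K$ on $\mathcal D$, and $A$ is the adjacency matrix between $R$ and $S$.

Expand at infinity. The constant terms agree, so the definition of $\cC$ shows that $K$ and $K'$ agree on $S$. The other terms show that the forms $A^\T L_R^kA$ agree on $\mathcal D$. By (L1), the matrix $A$ maps rows and columns to $\one$, and maps $\mathcal D$ to zero-sum vectors. So these forms agree on all of $\R^S$.

Lemma \ref{lem:iso} now gives an isometry $U$ with $UA=A'$, $U\one=\one$ and $UL_R=L_R'U$. By (L2), it restricts to an automorphism of the root lattice $\Z_0^R$. So it acts there as $\pm\Pi$ for a permutation $\Pi$. With the minus sign, a neighborhood $X$ of a link vertex would map to $\frac2s\one-\Pi X$, which is not integral. Hence $U=\Pi$, and $K'$ is obtained from $K$ by permuting $R$.

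In particular, each polynomial equals $\phi_K$ for at most $n_1!$ members $K$ of $\cC_0\setminus(\mathcal I\cup\mathcal E)$. So at most $n_1!\,|\mathcal E|$ of these members share their polynomial with a member of $\mathcal E$. This number is $o(|\cC_0|)$ by \eqref{eq:sizes}, and all other members have the required property.
\end{proof}

\begin{remark}
The condition $s>2$ is what excludes the minus sign. With $s=2$, complementing the edges between the core and the link would preserve the spectrum, as in Godsil--McKay switching \cite{GM}.
\end{remark}

\subsection{Forcing the attached structure}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\in\cC_0$ have the property in Lemma \ref{lem:decode}. We construct a graph on $N$ vertices that contains $K$ as an induced subgraph and is determined by its Laplacian spectrum. This suffices, since $\eta$ is arbitrary.

\emph{Construction.} The basis of $\Lambda$ has defect at most $C$ in the full lattice of $H_0(K)$. Indeed, consider an eigenvector at some point that is orthogonal to $\Lambda$. It is a multiple of the checkerboard vector on each square. Impose the $O(1)$ conditions that it vanish on the link and the front squares. It then splits into eigenvectors of the separators and of $L_R$, whose coranks are bounded.

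Apply Proposition \ref{prop:ext}. Split along the resulting generators, and then three times along $R$. This gives a connected graph $H$ on $n+O(m)$ vertices. The vertices $w_1,\dots,w_J$ added by the splits have degree at least $3$, and $J\le C$. By Remark \ref{rem:split}, they generate $\Lambda^+=\Lambda\oplus\Z^{\textnormal{added}}$.

The orthogonal complement of $\Lambda^+$ is $\Lambda^\perp$. On it, $L_H$ acts as $L_{H_0(K)}+t$, where $t\ge5$ is the number of steps and splits. So $\Lambda^+$ spans a $Cm$-closed subspace. All constants here are absolute, so Proposition \ref{prop:read} applies with the given $N$ when $\varepsilon$ is small. Let $\Gamma$ be the resulting graph.

\emph{The partition is forced.} Let $\Gamma'$ be cospectral with $\Gamma$, and take $H'$ and the $w_j'$ from Proposition \ref{prop:read}. Lemma \ref{lem:iso} gives an isometry $U\colon\Lambda^+\to\Z^{H'}$ with $Ue_{w_j}=e_{w_j'}$ and $UL_H=L_{H'}U$. The graph $H'$ is connected, so $U\one=\pm\one$. The inner product with $e_{w_1'}$ shows that $U\one=\one$.

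An integer vector is a set exactly when its sum equals its squared norm. So $U$ maps sets to sets, preserving sizes and sizes of intersections. In particular, it maps the rows and columns of each grid to those of a grid. We can therefore relabel $H'$ so that $U$ is the identity. Then $w_j'=w_j$, and $L_{H'}-L_H$ annihilates $\Lambda^+$.

\emph{The edges are forced.} If $e_a\in\Lambda^+$, then $a$ has the same neighbors in both graphs. This covers all vertices outside $R$, $S$ and the squares. Next, consider a square and any vertex $a$. The restriction of row $a$ of $L_{H'}-L_H$ to the square is a multiple of the checkerboard vector. We claim that the multiple is zero.

If $a$ is outside the square, a nonzero multiple would require the neighbors of $a$ in the square to form a diagonal. In $H$, however, they form a set in $\Lambda$ or a single vertex. If $a$ is inside the square, then it has no neighbors there in $H$. The checkerboard vector takes both signs on the other three vertices, so a nonzero multiple would give $L_{H'}$ a positive off-diagonal entry. This proves the claim.

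Thus $H'$ is obtained from $H$ by replacing $K$ with another graph $K'$ on $R\cup S$. This graph has the same number of edges as $K$, and $L_{K'}-L_K$ annihilates $R$ and the rows and columns of $S$. So $K'\in\cC$. The two Laplacians are cospectral and agree on $\Lambda^+$, so they are cospectral on $\Lambda^\perp$. That is, $\phi_{K'}=\phi_K$.

By Lemma \ref{lem:decode}, a permutation of $R$ maps $K$ to $K'$. Every vertex of $H$ outside $R\cup S$ is joined to all of $R$ or to none of it. So the permutation gives an isomorphism from $H$ to $H'$ that fixes each $w_j$. Hence $\Gamma'\cong\Gamma$.
\end{proof}

\section{Conclusion}
On the logarithmic scale, the graphs determined by their Laplacian spectrum are as numerous as all graphs. The proof is non-constructive: it shows that the spectrum determines the graph without giving an efficient way to recover it.

The natural next problem is the adjacency version of Theorem \ref{thm:count}. Proposition \ref{prop:sep} concerns arbitrary pairs of polynomials, so it remains available there. The main missing ingredient is a replacement for Proposition \ref{prop:read}. Haemers' conjecture itself seems to need a different idea for either matrix, since a typical graph contains nothing like a separator.

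\appendix
\section{Proof of Lemma \ref{lem:typical}}\label{app}
\begin{proof}
Let $L$ be the Laplacian. A uniformly random set is $(1/2,0)$-spread in $\Z^n$. So by Lemma \ref{lem:randgen}, it suffices to show that $\kappa(L)\le n^{2/3}$ with high probability.

Suppose that $L-\lambda$ has corank above $n^{2/3}$ at some point. A symmetric matrix has a nonsingular principal submatrix whose order equals its rank. Let $I$ be the index set of one. The corresponding Schur complement vanishes. So distinct vertices $a,b\notin I$ are adjacent if and only if $F_{ab}(\lambda)\ne0$, where
\[
F_{ab}(x)=L_{aI}\operatorname{adj}(x-L_{II})L_{Ib}.
\]
These polynomials depend only on the edges that meet $I$. They have degree at most $n$ and coefficients $e^{O(n\log n)}$.

Fix $I$ and those edges. The nonzero $F_{ab}$ have $n^{O(1)}$ irreducible factors in $\Z[x]$ in total, counting prime constants. The pattern of vanishing $F_{ab}$ is determined by the set of factors that vanish at $\lambda$. There are $n^{O(1)}$ such sets with at most one element. Two different factors vanish together at only $n^{O(1)}$ points. Indeed, the characteristic must divide their resultant, which has size $\exp(n^{O(1)})$, and a nonconstant factor has at most $n$ roots in each characteristic.

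Hence there are only $n^{O(1)}$ possible graphs on the complement of $I$. A union bound over $I$ shows that $\kappa(L)>n^{2/3}$ has probability at most $2^nn^{O(1)}\max(\pi,1-\pi)^{n^{4/3}/3}=o(1)$.
\end{proof}
\end{document}
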